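\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cF}{\mathcal F}
\newcommand{\sm}{\setminus}

\title{The Threshold and Speed of the Biased Game\\ for a Bounded-Degree Spanning Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for fixed $\Delta$ and $\eps>0$, large $n$ and any bias $b\le(1-\eps)\frac{n}{\ln n}$, Maker can build any prescribed spanning tree of $K_n$ with maximum degree at most $\Delta$ within $(1+\eps)n$ turns. Both the bias and the number of turns are asymptotically best possible.
\end{abstract}

\section{Introduction}

Let $T$ be a tree on $n$ vertices. In the (Maker-Breaker) $T$-game with bias $b$, two players take turns claiming edges of $K_n$. Breaker starts and claims $b$ edges per turn, while Maker claims one. Maker wins if her edges come to contain a copy of $T$, and Breaker wins otherwise.

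Chv\'atal and Erd\H{o}s~\cite{CE} showed that Breaker can isolate a vertex when $b>(1+\eps)n/\ln n$, so for such $b$ he wins whatever $T$ is. When $b<(1-\eps)n/\ln n$, Gebauer and Szab\'o~\cite{GS} showed that Maker can build \emph{some} spanning tree, and Krivelevich~\cite{K11} showed that she can build a Hamilton cycle. Brustle, Clusiau, Narayan, Ndiaye, Reed and Seamone~\cite{B+} proved that she needs only $n+o(n)$ turns for the cycle. Thus the game is understood asymptotically when $T$ is a path.

Ferber, Hefetz and Krivelevich~\cite{FHK} asked, for a general tree, how large a bias Maker can overcome and how fast she can win. They suggested that $n+o(n)$ turns should be enough whenever she wins at all. They proved this for $b\le n^{0.005-\eps}$ and maximum degree at most $n^{0.05-\eps}$. For $b=1$ and bounded degree, $n+1$ turns suffice~\cite{C+}. Larger biases have been reached by letting Maker build an expander with many more than $n$ edges. For bounded-degree trees, Johannsen, Krivelevich and Samotij~\cite{JKS} obtained $b=n^{1/3-o(1)}$ in this way, and the work of Han and Yang~\cite{HY} gives $b=ne^{-O(\sqrt{\ln n})}$. The corresponding problem for random graphs is studied in~\cite{M,CLZ}.

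We answer both questions asymptotically for every tree of bounded degree.

\begin{theorem}\label{t:main}
Let $\Delta\ge2$ and $0<\eps<1$, and let $n$ be sufficiently large. If $T$ is a tree on $n$ vertices with maximum degree at most $\Delta$ and $b\le(1-\eps)\frac n{\ln n}$, then Maker can win the $T$-game with bias $b$ within $(1+\eps)n$ turns.
\end{theorem}

So every such tree has threshold bias $(1+o(1))n/\ln n$, and the suggestion of~\cite{FHK} holds for it at all biases outside a window of the form $(1\pm o(1))n/\ln n$. We do not treat this window, or trees of unbounded degree.

Section~\ref{s:sketch} explains what we take from~\cite{B+} and what has to be added. Section~\ref{s:strategy} describes the strategy, Section~\ref{s:time} counts its turns, and Section~\ref{s:verify} shows that it can be followed and that it produces $T$.

We will use the following conventions. The graphs of Maker and Breaker are $M$ and $B$, and $d_B(v)$ is the degree of $v$ in $B$. We put $\La=\ln n$ and $\lambda=\ceil{4\La}$. A graph is \emph{$m$-joined} if there is an edge between any two disjoint sets of at least $m$ vertices. A \emph{neighbour} of a set $X$ is any vertex, possibly in $X$, adjacent to a vertex of $X$. In an $m$-joined graph, with $m$ an integer, $U$ \emph{$c$-expands into} $A$ if every $X\subseteq U$ with $|X|\le m$ has at least $c|X|$ neighbours in $A$. Every tree that we embed has maximum degree at most $\Delta$. A vertex of a rooted tree counts as its own ancestor and descendant, and its descendants form a \emph{pendant subtree}. Two observations are used repeatedly.

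\begin{itemize}
\item[(O1)] In an $m$-joined graph, fewer than $2m$ vertices fail to be neighbours of a given set of size at least $m$. So the inequality defining $c$-expansion extends to all $X\subseteq U$ with $c|X|\le|A|-2m$.
\item[(O2)] Let $Q$ be a set of at least $w$ vertices in a rooted tree, where $w$ is a positive integer. A minimal pendant subtree with at least $w$ vertices of $Q$ has at most $\Delta w$ of them. Hence, if $|Q|\ge\Delta(w_1+\dots+w_j)$, we can cut off disjoint \emph{pieces} $J_j,\dots,J_1$ in turn, so that $J_i$ has at least $w_i$ vertices of $Q$ and contains no ancestor of a vertex of $J_1\cup\dots\cup J_{i-1}$.
\end{itemize}

\section{A Proof Sketch}\label{s:sketch}

The strategy of~\cite{B+} is fast because Maker pays for expansion only on a small set. She covers the other vertices with paths, at one edge per vertex. She interrupts this work to give extra edges to the few vertices that Breaker attacks, and these vertices join the small set. Finally, P\'osa rotations merge everything into a cycle.

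We keep this division of labour. Maker builds a random-like graph on a small \emph{core} and embeds most of $T$ greedily outside it. A heavily attacked vertex may have to be joined to a vertex that the greedy embedding has already used. Maker then gives up a small part of that embedding, to be repaired through the core. An exponential potential, of the kind used for box games in~\cite{FHK}, shows that this is very rare.

The main difficulty is to finish without rotations, which do not preserve the shape of a tree. We use absorption instead. For a small constant $\eta>0$, the leaves or the bare paths of $T$ can absorb a leftover that is confined to a prescribed set of $n/\La^{1+\eta}$ vertices. For bare paths this is proved by a recursion which replaces the set to be absorbed by one of at most half its size. To confine the leftover we push it down a nested sequence of well-joined sets, as in iterative absorption~\cite{BG+}. The last sets can be much smaller than $b$, and Breaker could claim nearly all of their edges if he knew them. We therefore select them at random, after the edges have been played, from inside much larger sets.

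We grow trees by a version of the extendability method of Friedman and Pippenger~\cite{FP}, Haxell~\cite{H}, and Glebov, Johannsen and Krivelevich~\cite{G}. Lemma~\ref{l:rounds} adapts a covering lemma from~\cite{G,M}. Sparse matching devices, sparse connecting reservoirs and absorbers spread over many paths all appear in Montgomery's work~\cite{M}, and our constructions are modelled on those ideas.

As in~\cite{B+}, a vertex $v$ is \emph{troublesome} if $d_B(v)>n/\La^{1/2}$. We call it \emph{critical} if $d_B(v)>n/\La^{1/3}$. Let $l(v)$ count the edges $vw$ that Breaker claimed in turns at whose start $v$ was troublesome and $w$ was not. Let $j(v)$ count the moves at $v$, defined below, made since $v$ became troublesome. Our version of the \emph{danger} of~\cite{GS,B+} is
\[
\partial(v)=(\eps/4)^{j(v)}\exp\big((1-\eps/2)\,l(v)/b\big).
\]

\section{Maker's strategy}\label{s:strategy}

Let $d=2\Delta^{12}$. We choose positive constants $\kappa,\alpha,\beta,1/D,\mu,\xi$ in this order, each sufficiently small in terms of $\Delta$ and the earlier ones, with $D$ an even integer. Only $\xi$ depends on $\eps$. We also set
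\[
\delta=\beta/10,\qquad q=\ceil{2\delta^{-2}},\qquad \eta=1/(20q^2),\qquad f=\ceil{n/\La^{1+\eta}}.
\]

\paragraph{Splitting the tree.} Let $n'=\ceil{\xi n}$. By (O2), $T$ has a pendant subtree $T_3$ with between $n'$ and $\Delta n'$ vertices. From now on $T$ is rooted at the vertex $x^*$ of $T-T_3$ adjacent to $T_3$. Take a pendant subtree $T'$ of $T-T_3$ with between $20\Delta n'$ and $20\Delta^2n'$ vertices, and a pendant subtree $T_2$ of $T'$ with between $n'$ and $\Delta n'$ vertices. Put $T_1=T'-T_2$, $T_0=T-T'-T_3$ and $N=|T_1|+|T_2|+|T_3|-\ceil{n/\La^{1/4}}$. Then
\[
N\le \eps n/4,\qquad |T_1|\ge N/2,\qquad N/(21\Delta^2)\le|T_2|,|T_3|\le N/20 .
\]
The \emph{core} is a set $V_0$ of $N$ vertices of $K_n$, split as evenly as possible into $V_1$ and $V_2$.

\paragraph{The forest $\cF$.} Call a vertex \emph{heavy} if it has more than $\La^3$ descendants in $T_0$. The heavy vertices form a subtree with at most $n/\La^3$ childless vertices. So they split into at most $2n/\La^3$ downward paths, on each of which every vertex but the lowest has exactly one heavy child. The \emph{bush} of a heavy vertex consists of the vertex and the descendants of its non-heavy children. Bushes are disjoint and have size $O(\La^3)$.

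Cut each of these paths into blocks of $\ceil\La(\lambda+1)$ vertices, leaving a shorter remainder at the bottom. Split each block into $\ceil\La$ paths of length $\lambda$, and choose as a \emph{gap} one whose bushes have least total size. Let $\cF$ be obtained from $T_0$ by deleting the bushes of all interior vertices of gaps. This deletes at most $n/\La$ vertices. The roots of $\cF$ are $x^*$ and the lower ends of the gaps.

A vertex of $\cF$ is \emph{protected} if it is a root or has more than $\La^6$ descendants in $\cF$. A heavy vertex above the interior of a gap on its own path has $O(\La^5)$ descendants in $\cF$, and each path has only $O(\La^2)$ other vertices in $\cF$. So there are $O(n/\La)$ protected vertices. The $\cF$-ancestors of a protected vertex are protected.

\paragraph{Moves.} Maker will \emph{place} vertices $x$ of $\cF$ at distinct vertices $\phi(x)$ of $K_n$, and will declare some vertices of $K_n$ \emph{private}. A vertex of $K_n$ is \emph{free} if it is outside $V_0$, is neither troublesome nor private, and nothing has been placed on it. A \emph{move at $v$} is the first of the following that applies.

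\begin{enumerate}
\item[(i)] Suppose $v=\phi(x)$ and $x$ has a child $x'$ in $\cF$ that is neither placed nor abandoned. Take $x'$ to be protected if possible. Maker chooses a free $w$ with $vw\notin B$, claims $vw$ and places $x'$ at $w$. If there is no such $w$, she \emph{abandons} $x'$.
\item[(ii)] If $v$ is not critical, Maker chooses $w$ uniformly from $\{w\in V_2-v: vw\notin B\}$ and claims $vw$.
\item[(iii)] Maker chooses $w\notin V_0\cup\{v\}$ such that $vw\notin B$, $w$ is not private, and $w$ is not the image of a protected vertex. She claims $vw$ and declares $w$ private.
\end{enumerate}

Whenever the strategy gives Maker no new edge, she claims an arbitrary one. A vertex is \emph{served} once $3D+2$ moves of type (ii) or $3D$ moves of type (iii) have been made at it. It is \emph{finished} if it is served and (i) does not apply to it. Moves are made only at unfinished vertices, so at most $7D$ are made at any vertex. In each turn Maker distinguishes two cases.

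\medskip
\noindent\textbf{Case 1:} \emph{All troublesome vertices are finished.} She takes the next step of the current phase.

\smallskip
\noindent\textbf{Case 2:} \emph{Some troublesome vertex is unfinished.} She moves at such a vertex of largest danger.

\subsection{Phase 1: Building the core}

Let $z_j=\delta f(1+\delta)^{j-1}$, and let $t=O(\ln\La)$ be least with $z_1+\dots+z_t\ge N/10$. Put
\[
N_0=n/\La^{0.8-\eta},\quad N_j=\ceil{\max\{N_0,2z_j\}},\quad \pi_j=z_j/N_j,\quad k_j=\ceil{\min\{\La^{0.2},q/\pi_j\}}.
\]
As $N_1+\dots+N_t\le N/3$, we can fix disjoint \emph{layers} $P_1,\dots,P_t\subseteq V_1$ with $|P_j|=N_j$. The \emph{predecessors} of $j$ are the integers $i\ge1$ with $j-q\le i<j$.

\begin{enumerate}
\item For $j=1,\dots,t$ in order, for each $v\in P_j$ and each predecessor $i$ of $j$, Maker makes $q$ \emph{bundles} of $k_i$ \emph{picks}, one pick per step. In a pick she chooses $w\in P_i$ uniformly and independently of the past, and claims $vw$. If $vw\in B$, the pick is \emph{lost}.
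\item In each of $\ceil{20N/\mu^2}$ further steps she claims a uniformly random pair inside $V_0$ that is not in $B$.
\end{enumerate}
We write $G_0$ for $M[V_0]$ at the end of this phase.

\subsection{Phase 2: Embedding the forest}

Maker places $x^*$ at a uniformly random non-troublesome vertex $g\in V_1$, and places the other roots of $\cF$ at free vertices. This takes no turns. Each step of the phase is then a move of type (i), made for a protected child if possible. The phase ends when (i) applies to no vertex.

\subsection{Phase 3: Attaching the remaining vertices}

A placed vertex of $\cF$ is \emph{kept} if none of its $\cF$-ancestors lies on a private vertex. An \emph{anchor} is a kept vertex with a neighbour in $T$ that is not kept. A vertex of $K_n$ is \emph{active} unless it is the image of a kept vertex that is not an anchor. Thus all core vertices and all private vertices are active. These notions are updated whenever a vertex becomes private.

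Each step of this phase is a move at an unserved active vertex. Maker stops when there is none. We write $G$ for the subgraph of $M$ then induced by the active vertices.

\section{Analyzing the length of the game}\label{s:time}

We start with crude bounds, valid for as long as Maker follows the strategy. Layers with $2z_j\le N_0$ make $O(tN_0\La^{0.2})=o(n)$ picks. For any other $j$, each predecessor $i$ has $\pi_i\ge(1+\delta)^{-q}/3$, so $k_i$ is bounded. Hence Phase 1 has at most $CN$ steps, where $C$ depends only on $\Delta$. The other phases have at most $7Dn$ steps.

During the first $i$ turns at most $2i/\sqrt\La$ vertices become troublesome. So at most $14Di/\sqrt\La\le i/2$ of these turns fall under Case 2. It follows that there are $O(n)$ turns, and that
\begin{equation}\label{e:few}
\text{there are $O(n/\sqrt\La)$ troublesome vertices, private vertices and Case 2 turns.}
\end{equation}
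The next lemma is proved in Section~\ref{s:danger}.

\begin{lemma}\label{l:danger}
Whenever Maker is to move at a vertex $v$, we have $d_B(v)\le(1-\eps/3)n$. At most $n/\La^7$ moves are made at critical vertices.
\end{lemma}

For the rest of this section we assume Theorem~\ref{t:follow} below, whose proof uses only \eqref{e:few} and Lemma~\ref{l:danger}.

\begin{theorem}\label{t:time}
Throughout Phase 3, all but $2n/\La$ vertices of $T_0$ are kept and at most $N+2n/\La^{1/4}$ vertices are active. The strategy ends within $(1+\eps)n$ turns.
\end{theorem}

\begin{proof}
A vertex of $\cF$ that is not kept descends in $\cF$ from a vertex that was abandoned or lies on a private vertex. Each vertex of these two kinds is unprotected and arises from its own move at a critical vertex. So at most $n/\La+\La^6\cdot n/\La^7$ vertices of $T_0$ are not kept. Hence there are $O(n/\La)$ anchors and $|T_1|+|T_2|+|T_3|+O(n/\La)$ active vertices.

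Phase 2 has at most $n$ steps. The active set only grows during Phase 3, so that phase has at most $7D(N+o(n))$ steps. By \eqref{e:few} the total number of turns is at most $n+(C+7D)N+o(n)$. This is at most $(1+\eps)n$ by the choice of $\xi$.
\end{proof}

\section{Verifying Maker's Strategy}\label{s:verify}

Fix a deterministic strategy for Breaker. Two things are left to prove.

\begin{theorem}\label{t:follow}
Maker can always make the choices that her strategy requires. Children are abandoned only at critical vertices, and no protected vertex is abandoned.
\end{theorem}

\begin{theorem}\label{t:win}
With probability at least $1/2$, $M$ contains $T$ when Maker stops.
\end{theorem}

Together with Theorem~\ref{t:time}, these show that no strategy of Breaker is sure to hold Maker off for $(1+\eps)n$ turns. The game truncated at that point is finite and has perfect information, so Maker has a winning strategy in it. This gives Theorem~\ref{t:main}.

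We derive the two theorems from Lemma~\ref{l:danger} and five further lemmas, which are proved afterwards. The first two describe Maker's graph.

\begin{lemma}\label{l:core}
With probability $1-o(1)$, the graph $G_0$ has the following properties.
\begin{itemize}
\item[(C1)] There are distinct $w_1,\dots,w_{|T_3|}\in V_1$ such that $W_x=\{w_1,\dots,w_x\}$ induces a $\beta x$-joined graph whenever $f\le x\le|T_3|$.
\item[(C2)] There is a probability distribution on the edges of $G_0$ that gives probability at least $x^2/N^2$ to the edges between any two disjoint sets of $x\ge\mu N$ vertices each.
\end{itemize}
\end{lemma}

Put $W=W_{|T_3|}$ and $m_0=\ceil{2\mu N}$. By (C2) and Theorem~\ref{t:time}, $G_0$ is $\mu N$-joined and $G$ is $m_0$-joined.

\begin{lemma}\label{l:expand}
With probability $1-o(1)$, every set $X$ of at most $m_0$ vertices of $G$ has at least $D|X|$ neighbours that are private or lie in $V_2$.
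\end{lemma}

The other three lemmas are deterministic. They will embed $T_2$, $T_3$ and $T_0\cup T_1$ respectively.

\begin{lemma}\label{l:cover}
There is $K_0=K_0(\Delta)$ such that the following holds for large $m$. Let $H$ be $m$-joined, let $v\in V(H)$, and suppose that $V(H)$ $4d$-expands into $V(H)-v$. Let $Y\subseteq V(H)-v$ with $|Y|\le m$, and let $J$ be a rooted tree with $K_0m\le|J|\le|H|-K_0m$. Then $H$ contains a copy of $J$ that is rooted at $v$ and covers $Y$.
\end{lemma}

\begin{lemma}\label{l:funnel}
Assume (C1) and (C2). There are an integer $y\in[0,f]$ and sets $U\subseteq W$ and $E\subseteq V_0$, depending only on $G_0$ and $T_3$, with
\[
|E|\le50\beta\Delta^2|T_3|\qquad\text{and}\qquad y_0:=|T_3|+y-|U|\ge\kappa|T_3|/2,
\]
for which the following holds. Let $v\in V_0\sm(U\cup E)$, let $Y_0\subseteq V_0\sm(U\cup E\cup\{v\})$ have size $y_0$, and let $F_0\subseteq W_f$ have size at most $15\alpha f$. Then $T_3$ embeds in $G_0[Y_0\cup U]$ so that its root is adjacent to $v$ and the $y$ uncovered vertices lie in $W_f\sm F_0$.
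\end{lemma}

\begin{lemma}\label{l:absorb}
Assume the conclusions of Lemmas~\ref{l:core} and~\ref{l:expand}, suppose that $g\notin W$, and let $y\in[0,f]$ be an integer. The restriction of $\phi$ to the kept vertices extends to an embedding $\psi$ of $T_0$ in $M-W$ for which the following holds. There are a set $\Omega$ of $|T_1|-y$ vertices outside $\psi(T_0)\cup W$, a vertex $v'\in\Omega$ and a set $F_0\subseteq W_f$ of size at most $15\alpha f$ such that:
\begin{itemize}
\item[(a)] for every $y$-subset $Y$ of $W_f\sm F_0$, $\psi$ extends to an embedding of $T[T_0\cup T_1]$ that maps $T_1$ onto $\Omega\cup Y$ and maps the parent of the root of $T_2$ to $v'$;
\item[(b)] $V(G)$ $4d$-expands into $V(G)\sm(\psi(T_0)\cup\Omega\cup W)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:follow}]
By \eqref{e:few} there are always at least $n-N-|T_0|-O(n/\sqrt\La)>n/\La^{1/3}$ free vertices. So the roots can be placed, and nothing is abandoned at a non-critical vertex. A move of type (ii) has at least $N/3$ choices. In a move of type (iii), at most $N+o(n)$ vertices are excluded for reasons other than Breaker's edges. As $N\le\eps n/4$, Lemma~\ref{l:danger} leaves a choice.

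Until all protected vertices are placed, every step of Phase 2 places one of them. Up to that time only $o(n)$ vertices have been placed, so $n-N-o(n)$ vertices are free. By Lemma~\ref{l:danger}, nothing is abandoned in this period.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:win}]
If (C1) and (C2) hold, then $W$ and the objects $y,U,E$ of Lemma~\ref{l:funnel} can be fixed before $g$ is chosen, and $|W\cup E|\le N/10$. So with probability at least $1/2$ the conclusions of Lemmas~\ref{l:core} and~\ref{l:expand} hold and $g\notin W\cup E$. Assume this and apply Lemma~\ref{l:absorb}.

Let $V'$ be the set of vertices outside $\psi(T_0)\cup\Omega\cup U$, so that $|V'|=|T_2|+y_0$. We apply Lemma~\ref{l:cover} to $G[V'\cup\{v'\}]$ with $m=\ceil{100\beta\Delta^2|T_3|}\ge m_0$. The tree is $T_2$ together with the parent of its root, and $Y$ consists of the vertices of $V'$ that lie in $E$ or outside $V_0$. The expansion follows from (b) and (O1). The size conditions hold because $\beta$ is small in terms of $\kappa$ and $\Delta$.

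This embeds $T_2$ and leaves a set $Y_0\subseteq V'$ of $y_0$ vertices, all in $V_0\sm E$. Lemma~\ref{l:funnel}, with $v=g$, now embeds $T_3$ and leaves $y$ vertices of $W_f\sm F_0$. By (a), these complete the copy of $T$.
\end{proof}

\subsection{The Proof of Lemma~\ref{l:danger}}\label{s:danger}

\begin{proof}
Call a vertex \emph{waiting} if it is troublesome and unfinished, and let $\Phi$ be the total danger of the waiting vertices. Nothing is placed on a vertex that is already troublesome. So a vertex can start waiting only when it becomes troublesome, and its danger is then $1$.

Consider a turn under Case 2, and let $\partial^*$ be the largest danger of a waiting vertex after Breaker has played. Each of his edges raises $l(v)$ for at most one $v$, so the increments $x_v$ of $l(v)$ sum to at most $b$. Since $1-e^{-x}\le x$, the danger of a waiting vertex $v$ rises by at most $(1-\eps/2)\partial^*x_v/b$. Thus, apart from newly waiting vertices, Breaker raises $\Phi$ by at most $(1-\eps/2)\partial^*$. Maker's move then lowers it by at least $(1-\eps/4)\partial^*$.

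Newly waiting vertices contribute at most $n$ in total, and $\Phi\ge\partial^*$ before Maker's move. Hence the sum of $\partial^*$ over all Case 2 turns up to and including the current one is at most $4n/\eps$.

A troublesome vertex has $d_B(v)\le l(v)+O(n/\sqrt\La)$ by \eqref{e:few}, and $j(v)\le7D$. So the vertex chosen in Case 2 satisfies
\[
l(v)\le\frac{b(\La+O(1))}{1-\eps/2}\le(1-\eps/2)n+o(n).
\]
This gives the first assertion, as Case 1 moves are made at non-troublesome vertices. A critical vertex has $l(v)\ge n/(2\La^{1/3})$, so its danger is at least $(\eps/4)^{7D}\exp(\La^{2/3}/4)$. The second assertion follows from the bound on the sum.
\end{proof}

\subsection{The Proofs of Lemmas~\ref{l:core} and~\ref{l:expand}}

As in the random strategy of Bednarska and \L uczak~\cite{BL}, only a small share of Maker's picks is lost. We need the same to hold inside a very small subgraph. We arrange this by choosing the subgraph at random, in a way that treats almost all picks between two given layers equally.

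\begin{proof}[Proof of Lemma~\ref{l:core}]
Let $p_i=1-(1-\pi_i)^{k_i}$ and $\rho_j=\pi_j/\prod_i p_i^q$, the product being over the predecessors of $j$. We check that $\rho_j\le1$. If every predecessor has $q/\pi_i\le\La^{0.2}$, the product is at least $1-q^2e^{-q}\ge1/2\ge\pi_j$. Otherwise $\pi_j=O(\La^{-0.2})$. But every $\pi_i$ is at least a constant times $\La^{-0.2-2\eta}$, so every $p_i$ is at least a constant times $\La^{-2\eta}$. The product is therefore at least a constant times $\La^{-0.1}$, and again $\rho_j\le 1$.

We define \emph{selected} sets $Z_j\subseteq P_j$ in order, using extra randomness that is independent of the game. If each bundle of $v\in P_j$ has a pick landing on a selected vertex, lost or not, then $v$ is selected with probability $\rho_j$. Otherwise it is not selected. In each bundle of a selected vertex we choose as \emph{witness} a uniformly random pick among those landing on selected vertices.

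\emph{Sizes and joins.} Given the earlier sets, the vertices of $P_j$ are selected independently, with probability $\rho_j\prod_i(1-(1-|Z_i|/N_i)^{k_i})^q$. The function $u\mapsto1-(1-u)^{k}$ is increasing and concave and vanishes at $0$, so it does not increase relative errors. By Chernoff's bound and induction, with probability $1-o(1)$,
\[
|Z_j|=\big(1\pm(3q^2)^jn^{-1/3}\big)z_j=(1+o(1))z_j\quad\text{for all }j\le t.
\]
Given $Z_1,\dots,Z_j$, the witnesses from $Z_j$ to $Z_i$ land independently and uniformly in $Z_i$. So the probability that some $\delta|Z_j|$ vertices of $Z_j$ have no witness among some $\delta|Z_i|$ vertices of $Z_i$ is at most $4^{|Z_j|}e^{-q\delta^2|Z_j|}\le(4/e^2)^{|Z_j|}$. We may assume that this happens for no $j$ and predecessor $i$.

\emph{Lost witnesses.} The picks from $P_j$ are completed within $O(tN_j\La^{0.2})$ turns, when Breaker has $O(tN_jN_0\La^{-\eta})$ edges. A pick from $v$ is lost with conditional probability at most $d_B(v)/N_0$. So the expected number of lost picks from $P_j$ to $P_i$ is $O(k_itN_j\La^{-\eta})$.

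Call $v$ \emph{tree-like} if, following all picks from $v$, then all picks from their ends, and so on, we never reach a vertex twice. This exploration has $n^{o(1)}$ steps, so the expected number of vertices that are not tree-like is $n^{o(1)}$. Now condition on the entire game. By induction, a tree-like $v\in P_j$ is selected with probability exactly $\pi_j$, because the ends of its picks are tree-like and are selected independently. By symmetry, each of its picks into $P_i$ is a witness with probability exactly $\pi_j/k_i$.

So the expected number of vertices of $Z_j$ with a lost witness is $O(tz_j\La^{-\eta})$. By Markov's inequality, with probability $1-o(1)$ there are at most $z_j\La^{-\eta/2}$ of them for every $j$. Discard these vertices, and list the other selected vertices layer by layer as $w_1,w_2,\dots$. There are more than $N/20\ge|T_3|$ of them.

\emph{Property (C1).} Let $x\ge f$ and $w_x\in Z_j$. Then $z_j=\delta f+\delta\sum_{i<j}z_i\le(2+o(1))\delta x$, so each of $Z_1,\dots,Z_j$ has at most $3\delta x$ vertices. As $(1+\delta)^{-q}\le\delta$, the sets $Z_i$ with $i<j-q$ have at most $2\delta x$ vertices in total. Let $X\subseteq W_x$ have size at least $10\delta x$. At most $2\delta x$ of its vertices lie in sets $Z_i$ with $|X\cap Z_i|<\delta|Z_i|$. Hence $|X\cap Z_i|\ge\delta|Z_i|$ for at least two $i\in[j-q,j]$. For two disjoint such sets we can choose distinct indices, so a witness joins them. This witness was not lost.

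\emph{Property (C2).} Breaker has $o(n^2)$ edges. So each of the last $\ceil{20N/\mu^2}$ steps joins two given disjoint $x$-sets, where $x\ge\mu N$, with conditional probability at least $1.5x^2/N^2$. By Chernoff's bound, the share of steps that do so is below $x^2/N^2$ with probability at most $e^{-5N/3}$. There are at most $3^N$ pairs of sets. So with probability $1-o(1)$, the edge of a uniformly random step has the required distribution.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:expand}]
Every vertex of $G$ is served. Split $V(G)$ into the vertices served by moves of type (iii), the other vertices of $V_0$, and the rest. It suffices to show that subsets of each class of size at most $m_0$ expand by a factor $3D$. This is clear for the first class, since its private neighbours are distinct.

A fixed set of $x$ vertices, all served by moves of type (ii), has fewer than $3Dx$ neighbours in $V_2$ with probability at most
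\[
\binom N{3Dx}\Big(\frac{9Dx}N\Big)^{(3D+2)x}\le\Big((3e)^{3D}(9D)^2\,\frac{x^2}{N^2}\Big)^x .
\]
For the second class we multiply by $(eN/x)^x$ and sum over $x\le m_0$. For the third we multiply by $(en/x)^x$ and sum over $x\le2n/\La^{1/4}$. Both sums are $o(1)$, as $\mu$ is small in terms of $D$.
\end{proof}

\subsection{The Proofs of Lemmas~\ref{l:cover} and~\ref{l:funnel}}

We first collect the tools for growing trees. The first is a standard cleaning argument.

\begin{lemma}\label{l:clean}
Let $H$ be $m$-joined, let $c\ge1$, and let $U_1,U_2\subseteq V(H)$, possibly equal, each have size at least $10cm$. There is a set $E$ with $|E|<2m$ such that $V(H)\sm E$ $c$-expands into both $U_1\sm E$ and $U_2\sm E$.
\end{lemma}

\begin{proof}
Start with $E=\emptyset$. While some set $X$ violates the conclusion for some $U_i$, add $X$ to $E$ with label $i$. Suppose $|E|$ reaches $2m$. At that moment $|E|\le3m$, and at least $m$ vertices share a label $i$. They have at most $(c+1)|E|\le6cm$ neighbours in $U_i$, contradicting (O1).
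\end{proof}

\begin{definition}
Let $H$ be $m$-joined, let $A\subseteq V(H)$, and let $c\ge4$ be an integer. Give each vertex $u$ a \emph{list} $\Gamma(u)$ of some of its neighbours. Unless we say otherwise, this is the set of its neighbours in $A$; at most $m$ vertices may have other lists. A \emph{position} consists of a set $S$ of \emph{used} vertices and \emph{capacities} $c(u)\in\{0,\dots,c\}$, with $c(u)=c$ for $u\notin S$. Writing $\Gamma(X)=\bigcup_{u\in X}\Gamma(u)$, the position is \emph{valid} if
\[
|\Gamma(X)\sm S|\ge\sum_{u\in X}c(u)\qquad\text{whenever }|X|\le4m.
\]
\end{definition}

\begin{lemma}\label{l:grow}
In a valid position with $|A\sm S|\ge10cm$, let $c(u)\ge1$. There is $w\in\Gamma(u)\sm S$ such that adding $w$ to $S$ and lowering $c(u)$ by one gives a valid position.
\end{lemma}

\begin{proof}
Call a set of size at most $4m$ \emph{tight} if equality holds for it. By (O1), a set $X$ with $2m\le|X|\le4m$ has $|\Gamma(X)\sm S|>10cm-2m>c|X|$. So tight sets have size less than $2m$. The difference of the two sides is submodular, and therefore the union of two tight sets is tight. Let $X^*$ be the union of all tight sets not containing $u$. The inequality for $X^*\cup\{u\}$ gives a vertex $w\in\Gamma(u)\sm(S\cup\Gamma(X^*))$. With this $w$, sets containing $u$ lose one on each side, tight sets avoiding $u$ are unaffected, and all other sets have a unit to spare.
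\end{proof}

We say that $w$ is \emph{grown} from $u$. If nothing is currently grown from $w$, we may \emph{undo} this step by removing $w$ from $S$ and raising $c(u)$ by one. This preserves validity, because $w\in\Gamma(u)$.

\begin{lemma}\label{l:connect}
In a valid position, let $X,X'$ be disjoint sets of $a$ used vertices of positive capacity, where $1\le a\le m$. Let $h\ge2\ceil{\log_2(m/a)}+3$ and $|A\sm S|\ge ah+13cm$. Then we can grow the interior of an $X$--$X'$ path of length $h$, lowering each capacity on it by at most one.
\end{lemma}

\begin{proof}
Let $r=\ceil{\log_2(m/a)}$. Grow a path of length $h-2r-2$ from each vertex of $X$ and an edge from each vertex of $X'$. From each new end grow a complete binary tree of depth $r$. This uses at most $ah+8m$ vertices, and each side has at least $m$ last-level vertices. An edge between the two last levels completes the path, and we undo the rest.
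\end{proof}

\begin{lemma}\label{l:rounds}
Let $0<\theta\le1/2$ and $c=2k$, where $k\ge\Delta^{6/\theta}$. There is $K=K(c,\Delta)\ge1$ such that the following holds for large $m$. In a valid position, suppose that a subtree containing the root of a rooted tree $J$ is embedded in $S$, and let $Y\subseteq S$ be a nonempty set outside its image. Suppose that:
\begin{itemize}
\item the vertices of $Y$, and the images of vertices with unembedded children, have capacity at least $3c/4$;
\item $|A\sm S|$ exceeds the number of unembedded vertices by at least $13cm$;
\item $Q$ is a set of at least $K|Y|(1+m/|Y|)^\theta$ vertices of $J$, all at distance at least $3\log_km$ from the embedded subtree.
\end{itemize}
Then we can extend the embedding to a larger subtree, adding only ancestors of vertices of $Q$, so that each vertex of $Y$ is the image of a vertex of $Q$. The position stays valid, and every new growth step that is not undone is along an edge of the embedded tree.
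\end{lemma}

\begin{proof}
Let $r_0\ge0$ be least with $|Y|k^{r_0}\ge m$. We work in rounds $r=r_0,\dots,\ceil{\log_km}$. Round $r$ will leave fewer than $m/k^r$ vertices of $Y$ uncovered, so the last round leaves none. If $Y_r$ is the uncovered set at the start of round $r$, then
\[
|Y_r|+\ceil{m/k^r}\le s_r:=3k|Y|k^{r_0-r}.
\]
We have $\sum_r s_r\Delta^{4r}=O(|Y|\Delta^{4r_0})$ and $\Delta^{4r_0}\le k^{\theta r_0}\le k(1+m/|Y|)^\theta$. So for large $K$, (O2) gives pieces $J_r$ each containing at least $2s_r\Delta^{4r+3}$ vertices of $Q$.

A \emph{site} is a downward path of length $2r+1$ in $J_r$ that ends in $Q$. All but $\Delta^{2r+1}$ vertices of $Q\cap J_r$ end a site, and each site meets at most $\Delta^{4r+3}$ sites. So we can fix at least $s_r$ disjoint sites.

To begin round $r$, grow a complete $k$-ary tree of depth $r$ from each vertex of $Y_r$. Take the sites in order of increasing depth of their top vertices. For a site with top $u$, grow any unembedded ancestors of $u$. By the order of the pieces and of the sites, the rest of the site is still unembedded. Now grow a complete $k$-ary tree of depth $r$ from the image of $u$.

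Suppose an edge joins its last level to the last level of the tree of an uncovered $v\in Y_r$. Then we embed the site along the resulting path to $v$, and undo the rest of both trees. Otherwise the site \emph{fails}, and we leave its tree in place. The round ends when $Y_r$ is covered or $\ceil{m/k^r}$ sites have failed. In the second case the failed trees have at least $m$ last-level vertices, with no edge to the last levels of the trees of uncovered vertices. As $H$ is $m$-joined, fewer than $m/k^r$ vertices are uncovered. We then undo all remaining $k$-ary trees.

If $r>0$ then $|Y_r|k^r\le km$ and $k^r\le km$. So the $k$-ary trees never contain more than $3cm$ new vertices, and Lemma~\ref{l:grow} applies throughout. The capacities suffice because $k+\Delta\le3c/4$.
\end{proof}

For such $k$ and large $m$, a ball of radius $4\log_km$ in $J$ has at most $\sqrt m$ vertices. The lemma applies with $c=d$ and $\theta=1/2$, and then asks for $|Q|\ge K\sqrt{|Y|(|Y|+m)}$.

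In Lemma~\ref{l:cover} the set $Y$ may contain all neighbours of some of its vertices. We handle this by covering it from the inside out.

\begin{proof}[Proof of Lemma~\ref{l:cover}]
Apply Lemma~\ref{l:clean} to the set $V(H)\sm(Y\cup\{v\})$ with factor $2d$, and add $Y$ to the resulting set. This gives $E\supseteq Y$ with $|E|\le m':=3m$ such that $V(H)\sm E$ $2d$-expands into $A=V(H)\sm(E\cup\{v\})$. By Hall's theorem and (O1), we can assign to each vertex of $E$ a set of $4d$ neighbours other than $v$, with these sets disjoint.

Let $E_1=E$, and let $E_{h+1}$ consist of the vertices of $E_h$ with more than $2d$ assigned neighbours in $E_h$. Then $|E_{h+1}|\le|E_h|/(2d)$. The vertices of $E_h\sm E_{h+1}$ have \emph{rank} $h$. All ranks are at most $\log_km'$, where $k=d/2$. As the list of a vertex of rank $h$ we take $2d$ of its assigned neighbours outside $E_h$.

With parameter $m'$, $S=\{v\}$ and all capacities equal to $d$, the position is valid. Indeed, at least half of any set lies inside $E$ or outside $E$, and the lists of that part expand by a factor $2d$.

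To \emph{push} is to grow children for as long as some vertex embedded in $E$ has an unembedded child. Ranks fall along lists, so a push descends at most $\log_km'$ levels. As $\sum_h\sqrt{m'|E_h|}=O(m)$, (O2) gives a piece of $J$ with at least $3K\sqrt{m'|E_h|}$ vertices for each nonempty $E_h$. We order the pieces by decreasing $h$.

Embed the root at $v$ and push. Then treat the ranks in decreasing order. When we reach $h$, every vertex of higher rank is an image with no unembedded children, so we may set its capacity to $0$ and empty its list. No list now contains a vertex of rank $h$. Hence we can add the unused vertices of rank $h$ to $S$ without losing validity.

So far only pushes have gone below the root of the current piece. We can therefore cover the added vertices by Lemma~\ref{l:rounds}, taking for $Q$ the vertices at depth more than $4\log_km'$ in this piece. Then we push again. After rank $1$ all of $E$ is covered, and we grow the rest of $J$. There is always enough room, because $|A|\ge|J|+13dm'$ for large $K_0$.
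\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:funnel}]
By (O2) there are nested pendant subtrees $T_3=T^1\supset\dots\supset T^r$ whose sizes $t_i$ satisfy $t_i/(3\Delta)\le t_{i+1}\le t_i/2$ and $f/(6\Delta)\le t_r\le f/2$. Put
\[
y=f-\ceil{(1-\kappa)t_r},\qquad x_i=y+\ceil{(1-\kappa)t_i},\qquad m_i=\ceil{21\beta\Delta^2t_i}.
\]
Then $y\ge t_r$, $x_r=f$, $x_1\le t_1$ and $x_i\le7\Delta t_i$. Let $U_0=V_0$, let $U_i=W_{x_i}$ for $1\le i\le r$, and let $U_{r+1}=\emptyset$. By (C1) and (C2), $G_0[U_{i-1}]$ is $m_i$-joined. Also $|U_i\sm U_{i+1}|\ge t_i/3$.

Let $E_{r+1}=\emptyset$. For $i=r,\dots,1$, obtain $E_i$ by applying Lemma~\ref{l:clean} in $G_0[U_{i-1}]$ to the set $U_i\sm(U_{i+1}\cup E_{i+1})$, with factor $4d$. Put
\[
A_i=U_i\sm(U_{i+1}\cup E_{i+1}\cup E_i),\quad U=A_1\cup\dots\cup A_r,\quad E=E_1,\quad A_0=V_0\sm(U\cup E).
\]
Then $|E|<2m_1$, and $A_{i-1}\cup A_i$ $4d$-expands into $A_i$. Let $y_{i-1}=t_i+y-\sum_{j\ge i}|A_j|$. Since $\sum_{j\ge i}|E_j|\le5m_i$, we have $\kappa t_i/2\le y_{i-1}\le2\kappa t_i$.

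At the start of step $i$, everything outside $T^i$ has been embedded, and the parent of the root of $T^i$ lies at some $v_{i-1}\in A_{i-1}$. The uncovered vertices are those of $A_i\cup\dots\cup A_r$ and of a set $Y_{i-1}\subseteq A_{i-1}$ of size $y_{i-1}$. This holds for $i=1$ with $v_0=v$.

For $i<r$ we work in $G_0[A_{i-1}\cup A_i]$ with $m=m_i$, $A=A_i$, $S=Y_{i-1}\cup\{v_{i-1}\}$ and all capacities $d$. This position is valid. Let $J$ be $T^i-T^{i+1}$ together with the parent of its root. Apply Lemma~\ref{l:rounds} to a subtree of $J$ that contains the root and has $\lfloor t_i/4\rfloor$ vertices. For $Q$ take all its vertices far enough from the root, except the parent of the root of $T^{i+1}$. The hypotheses hold because $|Q|\ge t_i/5\ge K(y_{i-1}+m_i)$ and $|A_i|\ge t_i/4+13dm_i$.

This covers $Y_{i-1}$. We can grow the rest of $J$, since $y_i\ge10dm_i$ vertices of $A_i$ remain at the end. They form $Y_i$, and $v_i\in A_i$ by the choice of $Q$.

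For $i=r$ we apply Lemma~\ref{l:cover} in $G_0[Y_{r-1}\cup A_r\cup\{v_{r-1}\}]$, with $m=\ceil{3\kappa t_r}$ and $Y=Y_{r-1}\cup(F_0\cap A_r)$. This is allowed because $15\alpha f\le\kappa t_r$ and $K_0m\le t_r\le y$. The $y$ uncovered vertices lie in $A_r\sm F_0\subseteq W_f\sm F_0$.
\end{proof}

\subsection{The Proof of Lemma~\ref{l:absorb}}

A path in a tree is \emph{bare} if its interior vertices have degree two in the tree. We quote two results.

\begin{itemize}
\item[(F1)] (Krivelevich~\cite{K10}, as stated in \cite[Lemma 2.1]{M}.) For integers $h,k>2$, a tree on $h$ vertices has at least $h/(4k)$ leaves or at least $h/(4k)$ disjoint bare paths of length $k$.
\item[(F2)] (Montgomery~\cite[Lemma 10.7]{M}.) For large $h$ there is a bipartite graph with maximum degree at most $100$ and classes $X_1$ and $X_2\cup X_3$, where $|X_1|=3h$ and $X_2,X_3$ are disjoint sets of size $2h$, in which $X_1$ has a perfect matching to $X_2\cup X'$ for every $h$-subset $X'$ of $X_3$.
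\end{itemize}

Let $\sigma=\ceil{(\ln\La)^2}$ and $\ell=\ceil{\sigma^{12}\La}$. Set aside $\ceil{n/\La}$ \emph{spare} vertices in $V_1\sm(W\cup\{g\})$. We work in $G$ with $m=m_0$ and $c=D$. At first $S$ consists of $W$, the spare vertices and the images of the anchors, and all capacities are $D$. We fix $A$ to be the set of the other vertices of $G$. It contains $V_2$ and all private vertices, so the position is valid by Lemma~\ref{l:expand} and (O1).

The constructions below never run out of room or capacity, for the following reasons. We have $|A|\ge|T_1|+|T_2|-o(n)$ and $|T_2|\ge14Dm_0$. Before embedding $T_1$ we use $o(n)$ vertices of $A$ permanently, and at most $N/10$ at a time temporarily. We use $O(\sigma f)$ spare vertices. Paths from Lemma~\ref{l:hubs} are retained at a given hub in at most two applications, and all other permanent growth costs a vertex at most $300+\Delta$. So, for large $D$, capacities stay above $3D/4$ except temporarily inside Lemma~\ref{l:rounds}. In particular, Lemma~\ref{l:connect} lets us \emph{connect} two used vertices by a path of any length between $\lambda$ and $2\lambda$.

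\begin{lemma}\label{l:hubs}
Let $Z\subseteq S$ be a set of $z$ \emph{hubs}, where $n/\La^{10}\le z\le n/\La$. For some odd $s=O(\ln\La)$, we can grow $O(z)$ internally disjoint paths of length $s$ between hubs so that the graph they define on $Z$ is $\ceil{\alpha z}$-joined. The number of paths at a hub is bounded in terms of $\alpha$.
\end{lemma}

\begin{proof}
Let $a_1=\ceil{10^6\alpha^{-2}}$ and $a_2=\ceil{4a_1/\alpha}$. From each hub grow $a_2$ \emph{branches}, each an edge followed by a complete binary tree of depth $r$. We choose $r=O(\ln\La)$ so that the total number of leaves is between $N/100$ and $N/50$. Sample $a_1z$ edges independently from the distribution in (C2). Accept an edge if it joins leaves of branches at different hubs, and no edge has yet been accepted at either branch. Each accepted edge gives a path of length $s=2r+3$.

Fix two disjoint sets of $\ceil{\alpha z}$ hubs. At all times at least half of the branches of each set are available, and these have at least $\alpha N/300$ leaves in $V_0$. So each sample is accepted and joins the two sets with conditional probability at least $\alpha^2/10^5$. The probability that some pair of sets is never joined is at most $3^ze^{-10z}<1$. Fix a successful outcome and undo everything off the accepted paths.
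\end{proof}

\begin{lemma}\label{l:matcher}
Let $F\subseteq S$ have size $h\in[n/\La^6,f]$, and let $y\in[0,h]$ be an integer. We can find $F_0\subseteq F$ with $|F_0|\le15\alpha h$, and disjoint sets $L,R$ of spare or newly grown vertices with $|R|=\sigma h$ and $|L|=\sigma h+y$, such that the following holds. Whenever $Y_1,Y_2\subseteq F\sm F_0$ and $|Y_2|-|Y_1|=y$, there is a bijection from $L\cup Y_1$ to $R\cup Y_2$ that sends each vertex to a neighbour and sends $Y_1$ into $R$. No capacity in $F_0$ is spent.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:hubs} to $F$ together with three sets $L_0,R_0,X_0$ of $2h$ spare vertices each. The hub graph is $m'$-joined, where $m'=\ceil{7\alpha h}$. Apply Lemma~\ref{l:clean} in it to $L_0$ and $R_0$ with factor $1$, obtaining $E$. Put $F_0=F\cap E$, $L=L_0\sm E$ and $R=R_0\sm E$. Add vertices of $X_0\sm E$ to one of $L,R$ to make $|L|-|R|=y$.

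We first find the bijection in the hub graph, without using edges inside $F$. If there is none, Hall's theorem gives $X\subseteq L\cup Y_1$ and $X'\subseteq R\cup Y_2$ with no usable edge between them and $|X|+|X'|>|L\cup Y_1|$. Expansion into $R$ and into $L$ forces $|X|,|X'|>m'$. One of the two sets, say $X$, contains more than half of its side. Then $|X\cap L|>(|L|-h)/2\ge m'$, so an edge joins $X\cap L$ to $X'$. This is a contradiction.

Retain the paths that run from $L$ to $R\cup(F\sm F_0)$ or from $F\sm F_0$ to $R$, and undo the others. Along each retained path, add the interior vertices alternately to $R$ and to $L$. On a path whose hub edge is used by the bijection take the odd-numbered edges, and on any other path take the even-numbered ones. As $s$ is odd, this gives the required bijection in $G$. At this point $|R|=O(h\ln\La)$. We reach $|R|=\sigma h$ by repeatedly adding a spare vertex to $L$ and a vertex grown from it to $R$.
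\end{proof}

\begin{definition}
An \emph{$(F,y)$-absorber} is a set $\Omega'$ disjoint from $F$, together with \emph{slots} $(u_i,v_i,\ell_i)$, where the $u_i$ and $v_i$ are distinct vertices of $\Omega'$ and $\ell_i\le\ell$. We require that for every $y$-subset $Y$ of $F$, the set $\Omega'\cup Y$ can be partitioned into paths of $G$, one for each slot, the $i$th running from $u_i$ to $v_i$ and having length $\ell_i$.
\end{definition}

\begin{lemma}\label{l:paths}
Let $F\subseteq S$ and $0\le y\le|F|\le f$. From spare and newly grown vertices we can build an $(F,y)$-absorber with $o(n)$ vertices and $O(n/\La^2)$ slots.
\end{lemma}

\begin{proof}
Let $h=|F|$. We treat $h\le n/\La^4$ directly, and reduce any larger $F$ to a set of at most half its size.

\emph{Small sets.} A \emph{switch} at a vertex $w$ consists of two cycles
\[
w\,z_1x_1z_2x_2\cdots z_\lambda x_\lambda\,w\qquad\text{and}\qquad x_1'z_1'x_2'z_2'\cdots x_\lambda'z_\lambda'\,x_1',
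\]
and paths of length $\lambda$ from each $z_i$ to $x_i'$. To build a cycle we grow one edge, from $w$ or from a spare vertex, and connect its ends. When the switch is off, we use the paths $x_iz_i\cdots x_i'z_i'$. When it is on, we use $x_iz_{i+1}\cdots x_{i+1}'z_i'$ for $i<\lambda$, and $x_\lambda wz_1\cdots x_1'z_\lambda'$. In both states the paths join $x_i$ to $z_i'$ and cover every vertex other than $w$. Turning the switch on adds $w$, lengthens the last path by one, and preserves the other lengths.

Take the graph of (F2) with parameter $h_0=\ceil{n/\La^4}$. Identify $h$ vertices of $X_3$ with $F$. Identify $X_2$ and $h_0-y$ further vertices of $X_3$ with spare vertices, and delete the rest of $X_3$. For each remaining edge $xw$ with $x\in X_1$, build a switch at $w$, and make a slot from each of its first $\lambda-1$ paths. For each $x\in X_1$, connect the last paths of its switches in series. They form one slot, whose length is the one attained when exactly one of these switches is on. Given $Y$, we turn on the switches of the perfect matching supplied by (F2). This absorber has $O(n/\La^2)$ vertices and $O(n/\La^3)$ slots.

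\emph{Strands.} Now let $h>n/\La^4$ and $h'=\ceil{h/(\sigma^4\La)}$. Start with $F$ as a pool. While the pool has at least $h'$ vertices, apply Lemma~\ref{l:matcher} to $h'$ of them, with $0$ in place of $y$, and return the exceptional ones to the pool. This partitions $F$ into $F_1,\dots,F_r$ and a remainder $F'$, where $|F'|<h'$ and $r\le2h/h'\le2\sigma^4\La$. Each $F_j$ comes with sets $L_j,R_j$ of size $\sigma h'$. Given $Y\subseteq F$, take $Y_1=Y_2=Y\cap F_j$. The bijection partitions $L_j\cup R_j\cup(Y\cap F_j)$ into $L_j$--$R_j$ paths of length one or two.

For each $j<r$, use Lemma~\ref{l:connect} to add disjoint \emph{wires}, which are paths of length $\sigma$ from $R_j$ to $L_{j+1}$. We can continue until at most $n/\La^{10}$ vertices on each side have no wire. Call a vertex of some $L_j$ or $R_j$ \emph{loose} if it has no wire. There are $p$ loose vertices in the sets $L_j$ and $p$ in the sets $R_j$, where $p\le\sigma h'+rn/\La^{10}\le2\sigma h'$. For each $Y$, the short paths and the wires combine into $p$ paths between loose vertices. There are no cycles, since wires increase $j$.

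\emph{The router.} Apply Lemma~\ref{l:hubs} to $z=\ceil{h/\sigma^2}$ spare vertices, obtaining paths of some length $s\le\sigma$. Call the union of these hubs and paths the \emph{router}. In its hub graph apply Lemma~\ref{l:clean}, with factor $4$, to half of the hubs, and ignore the exceptional hubs. The remaining hubs of the other half are \emph{terminals}. Taking them as the used vertices, with $c=4$, gives a valid position in the hub graph. So by Lemma~\ref{l:connect}, any disjoint pairs of terminals can be \emph{linked} by disjoint paths in the router that avoid all other terminals. The lengths can be any prescribed multiples of $s$ that are at least $\lambda s$ and sum to at most $zs/4$.

Connect each loose vertex to its own terminal by a path of length $\lambda$. For each $y$-subset $Y$ of $F$ we now have $p$ disjoint \emph{strands} between terminals, and they cover $Y\sm F'$. Define the \emph{cost} of a strand as its length plus $\lambda s$. Each cost is at most $e^*:=\sigma^6\La$. The total cost is $|Y\sm F'|$ plus a number independent of $Y$. So it lies in $[\tau-h',\tau]$ for some fixed $\tau=O(\sigma^2h)$.

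\emph{The slots.} We make $\nu=\ceil{\tau/(\ell-2e^*)}$ slots of length $\ell$. For the $i$th, take new terminals $u_i,u_i'$ and a spare vertex $v_i$. There are enough terminals, as $p+\nu=o(z)$. Join $u_i'$ to $v_i$ by a \emph{chain} of $s$ segments in series, each consisting of two parallel paths of lengths $\lambda$ and $\lambda+1$. A chain can be traversed with any length from $\lambda s$ to $\lambda s+s$.

Given $Y$, assign the strands one by one to a slot of least current cost. Each slot receives cost at most $\tau/\nu+e^*\le\ell-e^*$. The path of slot $i$ starts at $u_i$ and visits its strands in turn, reaching each by a link of length $\lambda s$. It then takes a last link to $u_i'$ and follows the chain to $v_i$. At least $e^*$ edges are left for the last link and the chain. So we can choose their lengths to make the total exactly $\ell$. The sum of all link lengths, divided by $s$, is at most
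\[
p\lambda+(\nu\ell-\tau+h')\le p\lambda+\ell+2e^*\nu+h'=O(h/\sigma^3)=o(z).
\]
Hence the links exist.

\emph{The recursion.} Let $\Omega_1$ be the set of all vertices of the $L_j$, the $R_j$, the wires, the connections to terminals, the router and the chains. Let $F^*$ consist of $F'$ and the vertices of the router and the chains, other than the $u_i$ and $v_i$. Then
\[
|F^*|\le h'+O(zs+\nu s\lambda)\le h/2 .
\]
The vertices of $\Omega_1\cup Y$ missed by our $\nu$ paths form a subset of $F^*$. Its size is $y^*=|\Omega_1|+y-\nu(\ell+1)$, which does not depend on $Y$. Therefore $\Omega_1$ and its slots, together with an $(F^*,y^*)$-absorber, form an $(F,y)$-absorber.

This step uses $O(\sigma^2h)$ vertices, of which $O(\sigma h)$ are spare, and it creates $O(h/\La)$ slots. The sizes $h$ at least halve from step to step, so summing gives the stated bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:absorb}]
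We first complete $T_0$ from the top down. Let $x$ be an unembedded vertex whose parent is embedded. If $x$ is the first interior vertex of a gap, connect the images of the two ends of the gap by a path of length $\lambda$. This is possible because the lower end is protected, and hence is an anchor. Otherwise grow $x$ from the image of its parent. A kept vertex whose parent is not kept must be the lower end of a gap, so every edge of $T_0$ is realized. By Theorem~\ref{t:time} this uses $o(n)$ vertices. It defines $\psi$.

Now apply (F1) to $T_1$ with $k=2\ell$, noting that $|T_1|/(8\ell)=n\La^{-1-o(1)}$.

\emph{Many leaves.} Suppose $T_1$ has this many leaves. Apply Lemma~\ref{l:matcher} to $W_f$ and $y$, obtaining $F_0,L,R$. Let $J$ be $T_1$ together with the parent of its root. Let $Q$ consist of the vertices of $T_1$ that have a leaf of $T$ as a child and lie at distance at least $3\log_{D/2}m_0$ from the root of $J$. Then $|Q|\ge n\La^{-1-o(1)}$. With $\theta=\eta/2$,
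\[
|L|(1+m_0/|L|)^\theta=n\La^{-(1+\eta)(1-\eta/2)+o(1)}=o(|Q|).
\]
As $D/2\ge\Delta^{6/\theta}$, Lemma~\ref{l:rounds} covers $L$ by vertices of $Q$. Grow the rest of $T_1$, except for one leaf of $T$ below each vertex embedded in $L$. Let $\Omega$ be the union of $R$ and the image of the embedded part of $T_1$. Lemma~\ref{l:matcher}, with $Y_1=\emptyset$ and $Y_2=Y$, supplies the missing leaves. This proves (a).

\emph{Many bare paths.} Otherwise, let $F_0=\emptyset$ and build a $(W_f,y)$-absorber $\Omega'$ by Lemma~\ref{l:paths}. Discard any bare path that contains the root of $T_1$ or the parent of the root of $T_2$. The others run downwards, and there are more of them than slots. So we can give each slot $i$ its own downward bare path of length $\lambda+\ell_i$.

Grow $T_1$ from the top down. On reaching the upper end of the $i$th path, connect its image to $u_i$ by a path of length $\lambda$. Leave the next $\ell_i-1$ vertices unembedded, map the lower end to $v_i$, and continue from there. Let $\Omega$ be the union of $\Omega'$ and the image of the embedded part of $T_1$. Then (a) is the defining property of the absorber.

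In both cases $v'$ is the image of the parent of the root of $T_2$, and (a) implies $|\Omega|=|T_1|-y$. The final position is valid and all its capacities are at least $3D/4\ge4d$. Every vertex of $G$ in $\psi(T_0)\cup\Omega\cup W$ is used, so (b) follows.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BG+} B.~Barber, S.~Glock, D.~K\"uhn, A.~Lo, R.~Montgomery and D.~Osthus. Minimalist designs. \emph{Random Structures Algorithms} 57 (2020).
\bibitem{BL} M.~Bednarska and T.~\L uczak. Biased positional games for which random strategies are nearly optimal. \emph{Combinatorica} 20 (2000).
\bibitem{B+} N.~Brustle, S.~Clusiau, V.~V.~Narayan, N.~Ndiaye, B.~Reed and B.~Seamone. The speed and threshold of the biased Hamilton cycle game. arXiv preprint, December 2020.
\bibitem{CE} V.~Chv\'atal and P.~Erd\H{o}s. Biased positional games. \emph{Ann. Discrete Math.} 2 (1978).
\bibitem{C+} D.~Clemens, A.~Ferber, R.~Glebov, D.~Hefetz and A.~Liebenau. Building spanning trees quickly in Maker-Breaker games. \emph{SIAM J. Discrete Math.} 29 (2015).
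\bibitem{CLZ} A.~Cohen Antonir, L.~Lichev and M.~Zhukovskii. Universality in random graphs via optimal linking systems: trees and beyond. arXiv:2608.06358.
\bibitem{FHK} A.~Ferber, D.~Hefetz and M.~Krivelevich. Fast embedding of spanning trees in biased Maker-Breaker games. \emph{European J. Combin.} 33 (2012).
\bibitem{FP} J.~Friedman and N.~Pippenger. Expanding graphs contain all small trees. \emph{Combinatorica} 7 (1987).
\bibitem{GS} H.~Gebauer and T.~Szab\'o. Asymptotic random graph intuition for the biased connectivity game. \emph{Random Structures Algorithms} 35 (2009).
\bibitem{G} R.~Glebov. \emph{On Hamilton cycles and other spanning structures}. PhD thesis, Freie Universit\"at Berlin, 2013.
\bibitem{HY} J.~Han and D.~Yang. Spanning trees in sparse expanders. arXiv:2211.04758.
\bibitem{H} P.~Haxell. Tree embeddings. \emph{J. Graph Theory} 36 (2001).
\bibitem{JKS} D.~Johannsen, M.~Krivelevich and W.~Samotij. Expanders are universal for the class of all spanning trees. \emph{Combin. Probab. Comput.} 22 (2013).
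\bibitem{K10} M.~Krivelevich. Embedding spanning trees in random graphs. \emph{SIAM J. Discrete Math.} 24 (2010).
\bibitem{K11} M.~Krivelevich. The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$. \emph{J. Amer. Math. Soc.} 24 (2011).
\bibitem{M} R.~Montgomery. Spanning trees in random graphs. \emph{Adv. Math.} 356 (2019), 106793.
\end{thebibliography}

\end{document}
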